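\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{corm}{Corollary}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lema]{Definition}
\newtheorem{obs}[lema]{Remark}

\title[Incompressibility of leaves along a compact divisor]
{Incompressibility of leaves along a compact divisor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mar\'{\i}n and Mattei proved that, in suitable neighborhoods of a compact
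curve in a foliated complex surface, the leaves are incompressible in the
complement of an adapted divisor. We give a short proof of their theorem,
including its assertions on transversals and on the leaf space. The
neighborhoods are obtained by sliding open sets along the leaves from a graph,
and their shape is never controlled. The proof allows non-linearizable
irrational saddles. When the divisor has a non-compact or a dicritical
component, it also allows cycles in the dual graph and any number of initial
components.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\underline\F$ be a holomorphic foliation with isolated singularities on a
smooth complex surface, and let $\underline\cC$ be a compact connected curve or
a singular point. The first main theorem of Mar\'{\i}n and Mattei \cite{MM14}
provides neighborhoods of $\underline\cC$ in which, after a suitable curve is
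removed, every leaf is \textbf{incompressible}: its fundamental group injects
into that of the ambient space. We give a simpler proof of this theorem. The
topological classification that \cite{MM14} builds on it is not discussed here.

The statement is insensitive to blow-ups over $\underline\cC$, so we work after
reduction of singularities. Thus $\cC$ is a compact connected normal crossing
curve with smooth components in a surface $M$, and $\F$ is a foliation with no
Camacho--Sad index in $\mathbb Q_{>0}$. We consider normal crossing divisors
$\cD\supset\cC$ whose components are either invariant or \textbf{dicritical},
that is, everywhere transverse to $\F$. Dicritical components are pairwise
disjoint.

The \textbf{valence} of a component is the number of points of $\Sing\cD$ on
it. A \textbf{dead branch} is a maximal chain of rational components of $\cC$
of which the first has valence $1$ and the others valence $2$. As in
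\cite{MM14}, invariant $(-1)$-curves in dead branches have been blown down. The
\textbf{break graph} of $(\F,\cD)$ has the invariant components as vertices and
the non-linearizable singular points as edges. That of $(\F,\cC)$ is its
restriction to the components of $\cC$. An invariant component $C$ of $\cC$ is
\textbf{initial} in two cases:
\begin{itemize}
\item $C$ is rational, it carries a non-linearizable singular point, and all
other points of $C\cap\Sing\cD$ lie on dead branches;
\item $C$ has positive genus, and no conformal disk in $C$ containing
$C\cap\Sing\cD$ has a boundary with linearizable holonomy.
\end{itemize}

\begin{defin}\label{adapted}
The divisor $\cD$ is \textbf{adapted} if:
\begin{enumerate}[(a)]
\item it is obtained from $\cC$ by adding finitely many disks, transverse to
$\cC$ at smooth points, with no singular point of $\F$ outside $\cC$;
\item it contains every invariant curve that meets an invariant component of
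$\cC$;
\item no dicritical component meets a dead branch;
\item if $\cD=\cC$, then at least two components lie in no dead branch;
\item each connected component of the break graph of $(\F,\cD)$ has at most one
initial vertex.
\end{enumerate}
\end{defin}

The hypotheses of \cite{MM14} are the following.
\begin{itemize}
\item[(L)] \emph{There is no saddle-node, and the singular points with index
outside $\mathbb Q$ are linearizable.}
\item[(G)] \emph{The connected components of the break graph of $(\F,\cC)$ are
trees, and none has two initial vertices of positive genus.}
\end{itemize}

Fix an open plumbing neighborhood $W$ of $\cC$. Its boundary cuts each
non-compact component of $\cD$ transversally along a circle, which we call an
\textbf{end}. Near the end of a dicritical component we take $\partial W$ to be
a union of leaves. A neighborhood of $\cD$ means the trace on $W$ of a
neighborhood of the compact set $\cD\cap\overline W$. We write
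$A^*=A\setminus\cD$.

A \textbf{nodal separator} is a set $\{c_1\le |y|/|x|^\lambda\le c_2\}$ near a
singular point $x\,dy=\lambda y\,dx$ with $\lambda>0$. A \textbf{dicritical
separator} is a tubular neighborhood of a dicritical component deprived of open
disks around its points in $\Sing\cD$, fibred in a holomorphically trivial way
by disks contained in leaves.

\begin{thmA}[Mar\'{\i}n--Mattei]
Let $\cD$ be adapted and assume \emph{(L)} and \emph{(G)}. There are a
decreasing fundamental system $(U_n)$ of open neighborhoods of $\cD$ and a
smooth holomorphic curve $\Upsilon$, transverse to $\F$ and with finitely many
components, such that, with $Y_n^*=\Upsilon\cap U_n^*$:
\begin{enumerate}[\rm(i)]
\item the inclusions $U_{n+1}^*\subset U_n^*\subset W^*$ induce isomorphisms of
fundamental groups;
\item the leaves of $\F|_{U_n^*}$ are incompressible in $U_n^*$;
\item the components of $Y_n^*$ are punctured disks, incompressible in $U_n^*$,
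and the leaves of $\F|_{U_n^*}$ that miss $Y_n^*$ form the trace on $U_n^*$ of
finitely many nodal and dicritical separators;
\item a path in a leaf of $\F|_{U_n^*}$ that is homotopic in $U_n^*$, with
fixed endpoints, to a path in $Y_n^*$ is closed;
\item the leaf space of the universal covering of $U_n^*$ is a complex manifold
of dimension one, possibly non-Hausdorff.
\end{enumerate}
\end{thmA}

We will use (G) and (e) only to obtain the following condition.
\begin{itemize}
\item[(E)] \emph{Either $\cD\neq\cC$, or there is a dicritical component, or
some linearizable singular point lies on no dead branch, or some invariant
component of positive genus is not initial.}
\end{itemize}

\begin{thmAp}
The conclusions of Theorem~A hold if $\F$ has no saddle-node and $\cD$
satisfies \emph{(a)--(d)} and \emph{(E)}.
\end{thmAp}

The introduction of \cite{MM14} leaves open whether some divisor makes the
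leaves incompressible when (G) fails. Theorem~A$'$ settles this.

\begin{corm}
If $\F$ has no saddle-node, then \emph{(i)--(v)} hold for some $\cD\supset\cC$,
whatever the dual graph of $\cC$.
\end{corm}

\begin{obs}
The disjointness of dicritical components and the form of (c) given above are
the conventions used in \cite[\S2.3]{MM14}. The definition there words (c) for
components of $\cC$ only. That wording would admit one more configuration, a
rational compact leaf with a single transverse disk. It has to be excluded,
because the meridians of the disk are essential in their leaves and trivial in
$W^*$.
\end{obs}

The theorem goes back to \cite{MM08}, which treats non-dicritical germs in
$(\C^2,0)$. The proof in \cite{MM14} quotes the construction of foliated blocks
from \cite{MM08} and adds blocks for dicritical components and for components
of positive genus. In that method the boundaries of the blocks must be
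suspensions of star-shaped disks. Keeping them so requires estimates of
``roughness'', in particular across resonant saddles, and a planing operation
(\emph{rabotage}). Teyssier \cite{Te} extended the method, for germs in
$(\C^2,0)$, to non-linearizable irrational saddles and to certain saddle-nodes.
He also removed a hypothesis on initial components in that setting, and showed
that saddle-nodes cannot be allowed in general. See \cite{MMS} for a survey.

Several ideas below come from \cite{MM08,MM14}: the decomposition into pieces,
the localisation principle, logarithmic coordinates at linear singularities,
the radial flow at a saddle, the leafwise retraction onto a graph, the
shrinking of a common boundary, and the dicritical block. Immersions into trees
are used as in Stallings \cite{St}. The contraction of dead branches is
familiar from McQuillan's work, see \cite{Br}. No result of
\cite{MM08,MM14,Te} is used.

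What is new is that no control of shape is needed, for two reasons. First,
\emph{any} small open set lying over a spine of a component, once spread along
the leaves, has the property required for localisation. Second, if each edge of
the spine carries a disk much thinner than what has already been built, then
the homotopy type of the result is known, however irregular the earlier part
is. So roughness, planing and the asymptotics of Dulac maps all disappear. A
piece can also accept any number of prescribed boundaries, which is why cycles
do no harm.

\section{Localisation}

Throughout Sections~2 and~3 we assume the hypotheses of Theorem~A$'$. We call
an inclusion an \textbf{equivalence} if it is a weak homotopy equivalence.

A reduced singular point that is not a saddle-node has two smooth transverse
separatrices. By Poincar\'e's theorem it is linearizable unless its index is
real and negative, see \cite{IY}. So by (b) the singular points of $\F$ are the
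crossings of two invariant components of $\cD$. At such a point there are
coordinates in which $\cD=\{xy=0\}$ and $\F$ is given by
\begin{equation}\label{corner}
x\,dy=\lambda\,(1+a(x,y))\,y\,dx,\qquad a(0,0)=0 .
\end{equation}

\subsection{Dead branches}
By (c) and (d), a dead branch is invariant and is attached to an invariant
component that lies in no dead branch.

\begin{lema}\label{dead}
A dead branch $\mathfrak m$ attached to $D$ contracts to a point
$(\C^2,0)/\mu_p$, where $p\geq2$ and the group $\mu_p$ of $p$-th roots of unity
acts diagonally, and freely outside $0$. The coordinates can be chosen so that
$D$ lifts to $\{y=0\}$ and $\F$ lifts to $dy=0$.
\end{lema}

\begin{proof}
Write $\mathfrak m=D_1\cup\dots\cup D_\ell$, and let $\lambda_i$ be the index
of $D_i$ where it meets the next component. The self-intersection of an
invariant curve is the sum of its indices \cite{CS}. Hence $D_1^2=\lambda_1$
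and $D_i^2=\lambda_i+1/\lambda_{i-1}$ for $i>1$. By induction the $\lambda_i$
are rational, hence negative. So $D_i^2<0$, and therefore $D_i^2\le-2$.

Such a chain is the minimal resolution of a rational singularity $\C^2/\mu_p$,
with $p\ge2$ and action $(\zeta x,\zeta^ky)$, $k$ prime to $p$
\cite[III.3, III.5]{BHPV}. In the chart $(u,v)=(y/x^k,x^p)$ of the resolution,
$D_\ell$ is $\{v=0\}$ and $D$ is a graph $u=\varphi(v)$. So $D$ lifts to
$y=x^k\varphi(x^p)$, and an equivariant change of $y$ makes this $\{y=0\}$.

Near $\mathfrak m$, the $1$-forms with logarithmic poles on $\cD$ that vanish
on $\F$ form a line bundle. Along $\cD$ its local generators are $dy/y$ and
$dy/y-\lambda(1+a)\,dx/x$. Their residues do not vanish, so the bundle is
trivial on each $D_i$. Since the singularity is rational, $H^1(\mathcal O)=0$
near $\mathfrak m$, and a line bundle there is determined by its degrees on the
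$D_i$. So the bundle has a generator $\omega$ near $\mathfrak m$.

By Hartogs' theorem $\omega$ lifts to $\alpha\,dy/y+\beta\,dx$ with
$\alpha,\beta$ holomorphic at $0$. The value $\alpha(0,0)$ is the residue of
$\omega$ along $D$ at the attaching point, so it is not zero. The lifted
foliation $\alpha\,dy+y\beta\,dx=0$ is therefore regular and transverse to
$\{x=0\}$. Replace $y$ by the first integral that equals $y$ on $\{x=0\}$. This
change is equivariant.
\end{proof}

From now on the dead branches are contracted. This changes neither $W^*$ nor
the sets $U^*$, for $U$ a neighborhood of $\cD$. The components of $\cD$ become
orbifolds, with one cone point for each dead branch. We call the remaining
crossings \textbf{corners}.

\subsection{Decomposition of a tube around $\cD$}\label{tube}
Around the corners choose disjoint closed unit bidisks in which
$\cD=\{xy=0\}$ and \eqref{corner} holds, in one of three forms:
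\begin{itemize}
\item $a=0$ and $\lambda\ne0$, at a linearizable singular point;
\item $\lambda<0$ and $|a|\le 1/2$, at a non-linearizable one;
\item $\lambda=0$, meaning $dy=0$, when $\{x=0\}$ is dicritical.
\end{itemize}
If only the last alternative of (E) holds, we make one more choice. In a
non-initial component of positive genus, take a disk containing its points of
$\Sing\cD$ and whose boundary has linearizable holonomy. Take a thin annulus
around this boundary, and choose the bidisks disjoint from it. Near the annulus
there are smooth coordinates $(x,y)$, $1\le|x|\le2$, in which $\cD=\{y=0\}$ and
$\F$ is $x\,dy=\lambda y\,dx$.

Removing the interiors of the bidisks and of the annulus from
$\cD\cap\overline W$ leaves compact connected orbifolds, the \textbf{bases}. By
(d), each has non-empty boundary. By the definition of dead branches and by
(c), we have:
\begin{itemize}
\item[$(*)$] a base is not a disk with at most one cone point, unless its
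boundary is an end.
\end{itemize}

Over each base choose a smooth tubular neighborhood, that is, an orbifold disk
bundle $\pi$ with a radius function $h$ on the fibres. We arrange that:
\begin{itemize}
\item $\pi=x$ and $h=|y|$ at the cone points and over the boundary circles
$|x|=\mathrm{const}$, and symmetrically over the circles $|y|=1$;
\item near the ends, $\partial W$ is a union of fibres;
\item over a dicritical base, the fibres lie in leaves;
\item over an invariant base, $\pi$ is holomorphic near a chosen interior point
$o$ that is not a cone point.
\end{itemize}
The fibres over the ends lie outside $W$ and are always omitted. Extend $h$ by
$|xy|$ on the bidisks and by $|y|$ over the annulus. Fix $\varepsilon>0$ so
small that the fibres over invariant bases are transverse to $\F$ in
$\{h<\varepsilon\}$, and put
\[
X=\{0<h<\varepsilon\}.
\]
The tubes $\{h<\eta\}$ form a fundamental system of neighborhoods of $\cD$, and
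the inclusions between the punctured tubes are equivalences. The usual plumbing
tubes \cite{Mu,Wa}, including $W$, have the same two properties. Interleaving
the two systems shows that $X\subset W^*$ is an equivalence.

We cut $X$ into closed \textbf{pieces} of three types.
\begin{itemize}
\item A \textbf{Seifert piece} is the part of $X$ over an invariant base.
\item A \textbf{saddle piece} is the part of $X$ in the bidisk of a
non-linearizable singular point.
\item A \textbf{linear piece} is the part of $X$ in the bidisk of a
linearizable singular point, or over the annulus, or over a dicritical base
together with the adjacent bidisks.
\end{itemize}
The pieces meet along \textbf{walls} $\{|x|=\mathrm{const},\
0<|y|<\varepsilon\}$, up to exchanging $x$ and $y$. Each wall is transverse to
$\F$, and has a Seifert piece on one side and a saddle or linear piece on the
other.

Let $B$ be a Seifert piece with base $\Sigma$, and let $\wt\Sigma$ be the
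orbifold universal covering of $\Sigma$, a contractible surface. Then $B$ is
covered by a bundle of punctured disks over $\wt\Sigma$. So its universal
covering is a bundle $\wt\pi:\wt B\to\wt\Sigma$ of half-planes, and the fibres
of $B$ are incompressible. If $B$ has a wall, then by $(*)$ the boundary
components of $\wt\Sigma$ are lines, so the walls are incompressible in $B$.
The same argument applies to the piece of a dicritical component, which has the
homotopy type of a circle bundle over its base. The other pieces retract onto
each of their walls.

Let $q:\wt X\to X$ be the universal covering. A \textbf{lift} of a piece or of
a wall is a component of its preimage. Since walls are incompressible on both
sides, van Kampen's theorem for graphs of spaces \cite{SW} shows that the lifts
of a piece are universal coverings of it. It also shows that the lifted pieces
and walls are the vertices and edges of a tree $\mathcal T$.

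\subsection{Assembly}
A \textbf{leaf} of a subset $Z$ of $X$ or $\wt X$ is a connected component, in
the leaf topology, of the intersection of $Z$ with a leaf of the foliation. The
leaves of a lifted wall are intervals, since $\arg x$ maps them locally
homeomorphically to $\R$.

\begin{defin}
A \textbf{sleeve} of a piece or of a wall is a relatively open subset $Z$
containing all its points where $h$ is small enough. Its \textbf{size} is
$\|Z\|=\sup_Zh$. For a sleeve $Z$ of a piece, $\wt Z$ denotes its preimage in a
lift of the piece. We call $Z$ \textbf{convex} if each leaf of $\wt Z$ is
simply connected and meets each lifted wall in a connected, possibly empty,
set.
\end{defin}

A locally injective path in a tree is injective. Hence a locally injective map
from a connected graph to a tree is injective.

\begin{lema}[Localisation]\label{loc}
Let $Z\subset X$ be an open set that meets every piece in a convex sleeve. Then
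each leaf $L$ of $q^{-1}(Z)$ is simply connected, and its intersection with
each lifted piece is connected or empty.
\end{lema}

\begin{proof}
The lifted walls cut $L$ along open intervals into simply connected surfaces,
each a leaf of some $\wt{Z\cap P}$. Form the connected graph that has these
surfaces as vertices and these intervals as edges. It maps to $\mathcal T$. By
convexity, two edges at the same vertex lie in different lifted walls. So the
map is locally injective, hence injective. This gives the second assertion. It
also shows that the graph is a tree, so $L$ is simply connected by van Kampen's
theorem.
\end{proof}

To compare homotopy types we use a standard fact \cite[Ch.~10, \S7]{May}.

\begin{lema}\label{glue}
Let $Z=Z'\cup Z''$ and $Q=Q'\cup Q''$ be open covers, with $Z\subset Q$. If
$Z'\subset Q'$, $Z''\subset Q''$ and $Z'\cap Z''\subset Q'\cap Q''$ are
equivalences, then so is $Z\subset Q$.
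\end{lema}

\section{Construction of convex sleeves}

\subsection{Seifert pieces}\label{seifert}
Let $B$ be a Seifert piece with base $\Sigma$. Suppose that the boundary
circles of $\Sigma$, and the walls over them, have been divided into
\textbf{incoming} and \textbf{outgoing} ones. We require that at least one
circle be outgoing and that ends be outgoing. Let $G_0$ be the union of the
incoming circles, or $\{o\}$ if there is none.

Since $\Sigma$ is connected and has an outgoing circle, it is obtained from a
neighborhood of $G_0$ by attaching $1$-handles. Extend the cores of these
handles to $G_0$, and add an arc from $G_0$ to each cone point, keeping all
interiors disjoint. We call these arcs \textbf{edges}. Together with $G_0$ they
form a graph $G$, and cutting $\Sigma$ along $G$ leaves one annulus for each
outgoing circle. Thus $\Sigma$ is the mapping cylinder of a map from the
outgoing circles to $G$, which runs along the sides of $G$. We call the
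segments of this cylinder \textbf{rays}. They lift to a deformation retraction
$r:\wt\Sigma\to\wt G$ onto the preimage of $G$, so $\wt G$ is a tree.

\begin{lema}\label{lines}
If $B$ has a wall, then $r$ is injective on each boundary line of $\wt\Sigma$.
\end{lema}

\begin{proof}
On an incoming line $r$ is the identity. An outgoing line runs along $\wt G$
and can turn back only at a vertex of valence one. There is no such vertex.
Indeed, a cone point of order $p$ lifts to vertices of valence $p\ge2$, the
points of incoming lines have valence at least two, and if $G_0=\{o\}$ then $o$
has valence at least two by $(*)$. So $r$ is locally injective on the line,
hence injective.
\end{proof}

The base lies in a leaf and the fibres are transverse to $\F$. So a path in
$\wt\Sigma$ lifts to the leaf through any point $m\in\wt B$ over its origin,
provided $h(m)$ is small. We say that $m$ \textbf{slides} along the path. For a
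compact family of paths the bound on $h(m)$ is uniform, the lift depends
continuously on the data, and $h$ tends to $0$ uniformly on the lift as
$h(m)\to0$. We only slide along rays and edges. These operations are
equivariant, so they descend to $B$.

Let $A_0$ be an \emph{arbitrary} sleeve of the incoming walls, of small size.
If $G_0=\{o\}$, let $A_0$ be a small punctured disk $\{0<h<\rho\}$ in the fibre
over $o$. The \textbf{centre} of an edge is its cone point if it has one, and a
chosen interior point otherwise. Put
\[
G'=G\setminus\{\text{centres}\},\qquad G''=G\setminus G_0 .
\]
Along the half-edges, $G'$ retracts onto $G_0$ and $G''$ retracts onto the
centres. We define three sets.
\begin{itemize}
\item $A'$ is the set of points over $G'$ that slide to a point of $A_0$.
\item $A''$ is the set of points over $G''$ that slide to a point over a centre
with $h<\rho'$. Here $\rho'>0$ is so small that
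\begin{equation}\label{thin}
A''\cap\pi^{-1}(G')\subset A' .
\end{equation}
This is possible because $A_0$ contains all points over $G_0$ with $h$ small.
\item $U_B$ is the set of points of $B$ that slide along their ray to a point
of $A:=A'\cup A''$.
\end{itemize}
For $\|A_0\|$ small, all these slides can be reversed over the whole half-edges
and rays. The set $A$ is open in $\pi^{-1}(G)$ and contains all points over $G$
with $h$ small. Hence $U_B$ is a sleeve of $B$. Its trace over $G_0$ is $A_0$,
and $\|U_B\|\to0$ as $\|A_0\|\to0$.

\begin{prop}\label{propS}
The sleeve $U_B$ is convex, and has the following properties.
\begin{enumerate}[\rm(1)]
\item Each leaf of $\wt U_B$ meets each fibre of $\wt\pi$ at most once.
\item Each point of $U_B$ is joined to $A_0$ by a path in a leaf of $U_B$ that
meets the outgoing walls at most at its origin.
\item Let $Z\subset Q$ be an equivalence, where $Q\subset X$ is closed,
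$Q\cap B=\pi^{-1}(G_0)$ and $Z\cap B=A_0$. Then $Z\cup U_B\subset Q\cup B$ is
an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\wt A\subset\wt B$ be the preimage of $A$. A leaf $L$ of $\wt U_B$
consists of the points that slide along the rays into one leaf $\ell$ of
$\wt A$. Since $A$ is open over $G$, the map $\wt\pi:\ell\to\wt G$ is a local
homeomorphism. As $\ell$ is connected and $\wt G$ is a tree, it is a
homeomorphism onto a connected open set $\tau\subset\wt G$. Therefore
\[
\wt\pi:L\longrightarrow r^{-1}(\tau)
\]
is a homeomorphism. This proves (1). It also shows that $L$ retracts onto
$\tau$, so $L$ is contractible. By Lemma~\ref{lines}, the part of $L$ over a
boundary line $\Lambda$ is homeomorphic to $\tau\cap r(\Lambda)$. Two connected
subsets of a tree have connected or empty intersection. Hence $U_B$ is convex.

For (2), slide along the ray to $A$. If the point reached lies over a centre,
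slide it a little along the edge; it then lies in $A'$ by \eqref{thin}. Finally
slide to $A_0$.

For (3), the rays give deformation retractions of $Z\cup U_B$ onto $Z\cup A$,
by sliding, and of $Q\cup B$ onto $Q\cup\pi^{-1}(G)$, because $\pi$ is a
bundle. Apply Lemma~\ref{glue} to the inclusions
\[
Z\cup A'\subset Q\cup\pi^{-1}(G'),\qquad A''\subset\pi^{-1}(G'').
\]
In the first, the two sides retract onto $Z$ and $Q$. In the second, they
retract onto their parts over the centres. By \eqref{thin}, the inclusion of
the intersections is $A''\cap\pi^{-1}(G')\subset\pi^{-1}(G'\cap G'')$, and its
two sides retract onto their parts over one point of each half-edge. In these
last two cases we are left with inclusions of a punctured disk, around the
puncture, in a punctured fibre. So all three inclusions are equivalences.
\end{proof}

\subsection{Saddle pieces}

\begin{prop}\label{propN}
Let $N$ be a saddle piece and $A$ a sleeve of one of its walls, of small size.
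There is a convex sleeve $U_N$ of $N$ and a homeomorphism
$U_N\cong A\times[0,1]$ under which the traces on the two walls are
$A=A\times\{0\}$ and $A\times\{1\}$, and the leaves are the products of the
leaves of $A$ with $[0,1]$. Moreover $\|U_N\|\to0$ as $\|A\|\to0$.
\end{prop}

\begin{proof}
The real flow of $x\,\partial_x+\lambda(1+a)\,y\,\partial_y$ is tangent to $\F$
and satisfies
\[
\frac{d}{dt}\log|x|=1,\qquad
\frac{3\lambda}{2}\le\frac{d}{dt}\log|y|\le\frac{\lambda}{2}<0 .
\]
So each orbit off the axes crosses the bidisk from $\{|y|=1\}$ to $\{|x|=1\}$,
transversally to both, in a finite time $T$. At every point of this orbit
\[
\min(1,|\lambda|/2)\,T\ \le\ -\log|xy|\ \le\ \max(1,3|\lambda|/2)\,T .
\]
Thus $h=|xy|$ is small at one point of an orbit if and only if it is small on
the whole orbit. Let $U_N$ be the union of the orbits through $A$, parametrized
by $[0,1]$. It is a sleeve with the stated product structure and size. Each
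leaf of $\wt U_N$ is the product of an interval with $[0,1]$, so $U_N$ is
convex.
\end{proof}

\subsection{Linear pieces}
For $\delta>0$, the \textbf{gate} of a wall is its part where $h<\delta$.

\begin{prop}\label{propP}
Let $P$ be a linear piece and let $\delta$ be small. There is a convex sleeve
$U_P$, of size at most $\delta$, whose traces on the walls are the gates, and
such that:
\begin{enumerate}[\rm(1)]
\item $U_P\subset P$ is an equivalence;
\item each leaf of a lifted wall of $P$ meets the preimage of the gate in a
connected or empty set;
\item the leaves of $U_P$ that meet no wall, if there are any, form the trace
on $U_P$ of a nodal or dicritical separator;
\item the leaves of $\wt U_P$ are the fibres of a submersion.
\end{enumerate}
\end{prop}

\begin{proof}
Put $z=\log x$ and $w=\log y$. In all cases the leaves of a lifted wall are
segments of real lines in these coordinates, and $\log h$ is affine on them.
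This gives (2).

\emph{Linearizable singular point, or annulus.} Take $U_P=P\cap\{h<\delta\}$.
Then (1) is clear. The set $\wt U_P$ and the lifted walls are convex subsets of
$\C^2$, and the leaves are their intersections with the complex lines
$w-\lambda z=\mathrm{const}$. So $U_P$ is a convex sleeve and (4) holds.

For (3), move in a leaf along $t\mapsto(z+t\zeta,\,w+t\lambda\zeta)$, $t\ge0$.
Over the annulus choose $\zeta=\pm1$ with $\re(\lambda\zeta)\le0$. At a
singular point with $\lambda\notin\R$ choose $\re\zeta=1$ and
$\re(\lambda\zeta)=-1$. If $\lambda<0$ choose $\zeta=\pm1$ with
$(1+\lambda)\zeta\le0$. In each of these cases $h$ does not increase and the
path reaches a wall.

At a singular point with $\lambda>0$, the function $u=|y|/|x|^\lambda$ is
constant on leaves. The two gates are the parts of the walls where $u<\delta$
and where $u>\delta^{-\lambda}$. Taking $\zeta=1$ shows that every point of
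$U_P$ satisfying one of these inequalities reaches a gate inside $U_P$. The
other points lie in the nodal separator $\{\delta\le u\le\delta^{-\lambda}\}$.

\emph{Dicritical component $D$.} Let $D^\circ$ be $D$ minus its corners. The
piece $P$ projects onto $D^\circ$ along the leaves, which are punctured disks.
A Stein submanifold has a neighborhood biholomorphic to a neighborhood of the
zero section of its normal bundle \cite{Siu}, and line bundles on open Riemann
surfaces are trivial. So $D^\circ$ has a reduced holomorphic equation $f$ in
some neighborhood. Let $D_\delta$ be $D$ minus the disks $\{|y|<\delta\}$ at
its corners. For $\delta'$ small, the part $S$ of $\{|f|<\delta'\}$ over
$D_\delta$ is a dicritical separator contained in $\{h<\delta\}$ and disjoint
from the walls.

Let $U_P$ be the union of $S^*$ and of the sets
$\{0<|x|\le1,\ 0<|y|<\delta\}$ in the bidisks. It is a sleeve whose traces are
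the gates, and (3) holds. Both $U_P$ and $P$ retract along the leaves onto a
thin circle bundle over $D^\circ$, which gives (1). The leaves of $\wt U_P$ are
the fibres of its projection to the universal covering of $D^\circ$. They are
half-planes, and meet a lifted wall in their boundary line or not at all. This
gives (4) and convexity.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem A$'$}
\emph{Ordering the pieces.} Call two Seifert pieces \emph{neighbors} if a
saddle piece joins them. The two sides of a saddle piece are always different
Seifert pieces, because the components of $\cD$ are smooth. Call a Seifert
piece \emph{terminal} if its base has an end or if it touches a linear piece.
By (E) there is an end or a linear piece. Since $X$ is connected, every Seifert
piece is linked to a terminal one by a chain of neighbors.

Number the Seifert pieces $B_1,\dots,B_k$ so that their distance to the
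terminal ones does not increase. Declare a wall of $B_i$ incoming if it belongs
to a saddle piece joining $B_i$ to some $B_j$ with $j<i$. Declare all other
boundary circles outgoing. Each base then has an outgoing circle: either its
piece is terminal, or it has a neighbor closer to the terminal ones, which
comes later in the list.

Let $\Upsilon$ be the union of the fibres of $\{h<\varepsilon\}$ over the
points $o$ of the bases that have no incoming circle. It is a finite union of
holomorphic disks transverse to $\F$.

\medskip
\emph{The neighborhoods.} Fix a small $\rho>0$. For $i=1,\dots,k$ in turn,
construct $U_{B_i}$ as in Section~\ref{seifert}. For $A_0$ take the traces of
the sleeves already built in the incoming saddle pieces, or the punctured disk
of radius $\rho$ over $o$ if there is none. Then apply
Proposition~\ref{propN} to the trace of $U_{B_i}$ on each saddle piece that
leads to a later $B_j$. There are finitely many steps, so all are defined for
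$\rho$ small, and all sizes tend to $0$ with $\rho$.

Next choose $\delta<\rho$ so small that the gate of each wall of a linear piece
lies in the adjacent sleeve $U_{B_i}$, and apply Proposition~\ref{propP}. Take
the union of all the sleeves, and delete from the walls of the linear pieces
the points outside the gates. Call the result $U^*$. On every wall the traces
from the two sides now agree, so $U^*$ is open. It contains a punctured tube,
so $U=U^*\cup(\cD\cap W)$ is an open neighborhood of $\cD$. Letting $\rho$ tend
to $0$ fast enough gives a decreasing fundamental system $(U_n)$. We check
(i)--(v) for each such $U$, with $Y^*=\Upsilon\cap U^*$.

The deletion removes only boundary points from the leaves of $\wt U_{B_i}$, so
these stay connected and simply connected. Their intersections with the walls
stay connected or empty, by Proposition~\ref{propP}(2). Hence
Lemma~\ref{loc} applies to $U^*$.

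\medskip
(i) Let $Q_i$ be the union of $B_1,\dots,B_i$ and of the saddle pieces touching
them. Let $Z_i\subset Q_i$ be the union of the corresponding sleeves, before
the deletion, and put $Z_0=Q_0=\emptyset$. Suppose that
$Z_{i-1}\subset Q_{i-1}$ is an equivalence. By Proposition~\ref{propS}(3), so
is
\[
Z_{i-1}\cup U_{B_i}\subset Q_{i-1}\cup B_i .
\]
If $B_i$ has no incoming wall, we first add $A_0$ to $Z_{i-1}$ and the fibre
over $o$ to $Q_{i-1}$. The new saddle pieces and their sleeves retract onto
their traces on $B_i$. So $Z_i\subset Q_i$ is an equivalence, and by induction
so is $Z_k\subset Q_k$.

Let $Z'$ and $Q'$ be $Z_k$ and $Q_k$ minus the walls of the linear pieces.
These walls are outgoing, and near them both sets are products along the rays.
So $Z'\subset Q'$ is an equivalence. Let $Q''$ be the union of the linear
pieces and of the part of $X$ over the half-open outer halves of the rays that
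end under their walls. Let $Z''$ be the union of the sleeves $U_P$ and of the
points obtained by sliding the gates along these half-rays. Then
$U^*=Z'\cup Z''$ and $X=Q'\cup Q''$ are open covers. The inclusion
$Z''\subset Q''$ is an equivalence by Proposition~\ref{propP}(1). The inclusion
$Z'\cap Z''\subset Q'\cap Q''$ is, up to homotopy, that of the gates in their
walls. By Lemma~\ref{glue}, $U^*\subset X$ is an equivalence.

Hence each $U_n^*\subset W^*$ is an equivalence, which gives (i). In
particular, $q^{-1}(U^*)$ is the universal covering of $U^*$.

\medskip
(ii) A loop in a leaf that is null-homotopic in $U^*$ lifts to a loop in a leaf
of $q^{-1}(U^*)$. That leaf is simply connected by Lemma~\ref{loc}.

\medskip
(iii) The components of $Y^*$ are the punctured disks of radius $\rho$ over the
points $o$. They are incompressible in their Seifert pieces, hence in $X$ and
in $U^*$.

By Proposition~\ref{propS}(2), a point of $U^*\cap B_i$ is joined, within its
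leaf of $U^*$, to $Y^*$ or to an incoming saddle piece. A point of $U^*$ in a
saddle piece is joined in the same way to the earlier of the two adjacent
Seifert pieces. By induction on $i$, every leaf that meets a Seifert or saddle
piece meets $Y^*$. The other leaves stay in a linear piece and meet no wall.
They are described by Proposition~\ref{propP}(3).

\medskip
(iv) Lift such a path to $\wt X$. Its endpoints lie in one leaf $L$ of
$q^{-1}(U^*)$, and in one fibre of a lifted Seifert piece $\wt B$. By
Lemma~\ref{loc}, $L\cap\wt B$ lies in a single leaf of $\wt U_B$. By
Proposition~\ref{propS}(1), the endpoints coincide.

\medskip
(v) Every leaf of $q^{-1}(U^*)$ meets a transverse holomorphic disk that cuts
each leaf at most once. If the leaf meets $q^{-1}(Y^*)$, take a component of
this set and use (iv). Otherwise the leaf lies in a lifted linear piece. Then a
small transverse disk will do, by Proposition~\ref{propP}(4) and
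Lemma~\ref{loc}. The maps from these disks to the leaf space are continuous,
open and injective, so they are charts. The changes of charts are holonomy
maps, hence holomorphic. \qed

\subsection{Proof of Theorem A}
Hypothesis (L) excludes saddle-nodes, so it suffices to check (E). Suppose that
its first three alternatives fail. Then $\cD=\cC$ is invariant and no corner is
linearizable. So the components outside the dead branches, with the corners as
edges, form a connected subgraph of the break graph. It is a tree by (G), and
it has at least two vertices by (d). Hence it has two vertices of degree one.
By (e), one of them, say $C$, is not initial. The component $C$ carries exactly
one corner, which is not linearizable, so it would be initial if it were
rational. Thus $C$ has positive genus, and the last alternative of (E) holds.
\qed

\subsection{Proof of the Corollary}
Add to $\cC$ the separatrices required by (b). Add two more transverse disks on
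each component of $\cC$, contained in leaves if the component is dicritical,
and transverse to $\F$ if it is invariant. The resulting divisor differs from
$\cC$ and has no dead branch. It therefore satisfies (a)--(d) and (E), and
Theorem~A$'$ applies. \qed

\end{document}
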